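\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Linear complexity of the Legendre and Sidelnikov sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_p(N)$ be the order of the shortest linear recurrence over $\F_2$ satisfied by the first $N$ terms of the Legendre sequence modulo $p$. It is conjectured to be about $N/2$ for $N<p$, but for $p\equiv\pm1\pmod 8$ the best general lower bound has been of order $Np^{-1/2}\log p$. We prove that
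\[
L_p(N)=N^{1-o(1)}
\]
for all primes $p$, uniformly for $p^{1/2}\log^2p\leq N<p$. We obtain the conjectured order of magnitude $N$ when the least quadratic non-residue is bounded, and for every prime and every starting point when $N\gg p$. We also determine the order of magnitude of the linear complexity of the Sidelnikov sequences of period $q-1$: it is always at least $(q-1)/2$, where the previous general bound was $q^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be an odd prime. The \emph{Legendre sequence} modulo $p$ is the sequence over $\F_2$ given by
\[
\ell_n=
\begin{cases}
1 & \text{if $n$ is a quadratic non-residue modulo $p$,}\\
0 & \text{otherwise.}
\end{cases}
\]
The \emph{linear complexity} of a finite or infinite sequence $s_1,s_2,\ldots$ over a field is the least $L\geq0$ for which the sequence satisfies a recurrence
\[
s_{n+L}=c_{L-1}s_{n+L-1}+\cdots+c_0s_n
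\]
with constant coefficients. It is the length of the shortest linear shift register that produces the sequence, and is a basic measure of pseudorandomness. We write $L_p(N;h)$ for the linear complexity of $\ell_{h+1},\ldots,\ell_{h+N}$, and $L_p(N)=L_p(N;0)$.

A random binary string of length $N$ has linear complexity close to $N/2$. The Legendre sequence is expected to behave in the same way, that is,
\begin{equation}\label{eq:conj}
L_p(N)=\frac N2+O(\log p)\qquad(1\leq N\leq p).
\end{equation}
See Winterhof \cite[Section 3.3]{W} and Gr\"unberger and Winterhof \cite[Section 4]{GW}. The linear complexity of the whole periodic sequence was found by Turyn \cite{Turyn} (see also \cite{DHS}). It equals $(p\pm1)/2$ when $p\equiv\pm1\pmod8$, which yields a linear lower bound for $L_p(N)$ only when $N$ is appreciably larger than $p/2$. For shorter segments, Shparlinski \cite[Theorem 9.2]{Shp} showed that $L_p(N)\gg Np^{-1/2}/\log p$. Chen, G\'omez, G\'omez-P\'erez and Tirkel \cite{CGGT} gained one logarithm, and Gr\"unberger and Winterhof \cite{GW} another, reaching
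\begin{equation}\label{eq:old}
L_p(N)\gg \frac{N\log p}{p^{1/2}}\qquad(p^{1/2}\leq N\leq p).
\end{equation}
When $p\equiv\pm3\pmod 8$, the latter authors deduced $L_p(N)=N/2+O(1)$ from the relation $\ell_{2n}=\ell_n+1$. For the other half of the primes they record \eqref{eq:old} as the best known bound. The problem of bringing it closer to \eqref{eq:conj} is raised in \cite{W}.

Our first result gives the conjectured exponent for every prime.

\begin{theorem}\label{th:main}
For every $\epsilon>0$ there exists $p_0$ such that
\[
L_p(N)\geq N^{1-\epsilon}
\]
for all primes $p\geq p_0$ and all $N$ with $p^{1/2}\log^2p\leq N<p$.
\end{theorem}

For comparison, the right-hand side of \eqref{eq:old} never exceeds $N^{1/2+o(1)}$, and at the bottom of this range it is only $\log^3p$.

In two situations we can remove the $\epsilon$. Let $n_p$ denote the least positive quadratic non-residue modulo $p$.

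\begin{theorem}\label{th:explicit}
Let $p$ be an odd prime and $1\leq N<p$. Then
\begin{equation}\label{eq:np}
L_p(N)>\frac{N}{2n_p}-\frac12.
\end{equation}
Moreover, for every integer $h$,
\begin{equation}\label{eq:shift}
L_p(N;h)\geq\frac{N^2}{100p}-1.
\end{equation}
\end{theorem}

The primes with $n_p>x$ have relative density $2^{-\pi(x)}$. So, outside a set of primes of arbitrarily small density, \eqref{eq:np} gives the order of magnitude predicted by \eqref{eq:conj} for all $N$ at once. Burgess' bound $n_p\ll_\epsilon p^{1/(4\sqrt e)+\epsilon}$ \cite{Burgess} makes \eqref{eq:np} nontrivial far below $p^{1/2}$, and under the Generalized Riemann Hypothesis one has $n_p\ll\log^2p$ \cite{Ankeny}. The proof of Theorem \ref{th:main} uses no information about $n_p$ or about zeros of $L$-functions. The bound \eqref{eq:shift} has the right order of magnitude on any segment that covers a fixed proportion of the period.

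We stress that we do not prove \eqref{eq:conj} itself. For $p\equiv\pm1\pmod8$ we do not obtain the constant $1/2$, nor a linear lower bound that is uniform in both $p$ and $N$.

The Legendre sequence has a multiplicative counterpart. Let $q$ be a prime power, $\gamma$ a generator of $\F_q^\times$ and $d$ a prime divisor of $q-1$. Define $a:\F_q\to\F_d$ by $a(\gamma^i)=i \bmod d$ and $a(0)=0$. The \emph{Sidelnikov sequence} \cite{Sid} is the $(q-1)$-periodic sequence
\[
\sigma_n=a(\gamma^n+1).
\]
The case $d=2$ was found independently by Lempel, Cohn and Eastman \cite{LCE}. We write $L(\sigma)$ for its linear complexity over $\F_d$.

\begin{theorem}\label{th:sid}
For all $q$, $\gamma$ and $d$ as above,
\begin{equation}\label{eq:half}
L(\sigma)\geq\frac{q-1}{2}.
\end{equation}
If $d=2$ and $q\equiv\pm3\pmod8$, then
\begin{equation}\label{eq:twothirds}
L(\sigma)\geq\frac{2q}{3}-4.
\end{equation}
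\end{theorem}

Since $L(\sigma)\leq q-1$, this settles the order of magnitude of $L(\sigma)$. The study of this quantity was begun by Helleseth and Yang \cite{HY}. Exact values and divisibility results for special $q$ have been obtained from cyclotomic numbers and Jacobi sums \cite{KP,MW,BM,AM,ZY}. The lower bounds valid for all $q$ that we know of come from character sums and have size $q^{1/2+o(1)}$; see \cite{MW,BM}. When $d=2$ and $q\equiv3\pmod4$, a bound essentially as good as \eqref{eq:half} follows by comparing $\sigma$ with its reversal, a symmetry that is also used in \cite{Costas}. It gives no such bound in the other cases.

The earlier general bounds apply Weil's theorem directly to a recurrence of order $L$, and this gives nothing once $L$ is much larger than the square root of the size of the field. We treat linear complexity as the rank of a Hankel matrix, and compare that matrix with its pull-backs under multiplication maps. Ranks are subadditive, so a short recurrent sequence that agrees with $\ell$ on a long segment must inherit exact symmetries from the Legendre symbol. These symmetries leave very few possibilities.

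Section \ref{sec:prelim} gathers the facts we need about recurrences, smooth numbers and character sums. In Section \ref{sec:dilation} we establish the symmetries just mentioned and deduce Theorem \ref{th:explicit}. Section \ref{sec:period} analyses the period of a sequence with these symmetries, and Section \ref{sec:weil} uses this analysis to prove Theorem \ref{th:main}. Theorem \ref{th:sid} is proved in Section \ref{sec:sid}, which can be read independently of Sections \ref{sec:dilation}--\ref{sec:weil}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}
The multiplicativity of the Legendre symbol reads
\begin{equation}\label{eq:mult}
\ell_{mn}=\ell_m+\ell_n\qquad(p\nmid mn).
\end{equation}
For an infinite sequence $s=(s_n)_{n\geq1}$ we denote the linear complexity by $L(s)$. It is the dimension of the space spanned by the shifts of $s$, or equivalently the rank of the Hankel matrix $(s_{i+j})_{i\geq0,\,j\geq1}$. The linear complexity of a finite string is the least value of $L(s)$ among its infinite continuations $s$. A general reference is \cite[Chapter 8]{LN}.

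\begin{lemma}\label{lem:basic}
Let $s$ and $t$ be sequences of finite linear complexity over a finite field.
\begin{enumerate}
\item We have $L(s+t)\leq L(s)+L(t)$.
\item For $k\geq1$ and $b\geq0$, the sequence $n\mapsto s_{kn+b}$ has linear complexity at most $L(s)$.
\item If the first $L(s)$ terms of $s$ vanish, then $s=0$.
\item The sequence obtained by deleting the first $L(s)$ terms of $s$ is periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the subadditivity of rank. In (2), the new Hankel matrix is a submatrix of the old one. Part (3) follows from the recurrence. For (4), write the characteristic polynomial of the shortest recurrence as $X^eG(X)$ with $G(0)\neq0$. After $e\leq L(s)$ terms the sequence satisfies the recurrence given by $G$, which acts invertibly on a finite set of states.
\end{proof}

We always extend a periodic sequence to $\Z$ by periodicity. Its linear complexity is then unchanged by shifts. Hence, for periodic sequences, part (2) holds for every $b\in\Z$ and part (3) holds for any $L(s)$ consecutive terms.

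\subsection{The spectrum of a periodic sequence}
Let $s$ be a binary sequence whose least period $T$ is odd. Fourier inversion on $\Z/T\Z$ gives a unique expression
\begin{equation}\label{eq:spectrum}
s_n=\sum_{\theta\in\Theta}c_\theta\theta^n,
\end{equation}
where $\Theta$ is a finite subset of $\overline{\F}_2^{\,\times}$ and the coefficients $c_\theta\in\overline{\F}_2$ are nonzero. We call $\Theta$ the \emph{spectrum} of $s$, and write $\ord\theta$ for the multiplicative order of $\theta$.

\begin{lemma}\label{lem:spectrum}
We have $L(s)=\abs{\Theta}$, and $T$ is the least common multiple of the orders of the elements of $\Theta$. If $k$ is coprime to $T$ and $s_{kn}=s_n$ for all $n$, then $\theta\mapsto\theta^k$ permutes $\Theta$ and $c_{\theta^k}=c_\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:spectrum}, the Hankel matrix of $s$ is the product of a Vandermonde matrix, the diagonal matrix $(c_\theta\theta)$ and the transposed Vandermonde matrix. So its rank is $\abs{\Theta}$. The other claims follow from the uniqueness of \eqref{eq:spectrum}.
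\end{proof}

\subsection{Smooth numbers and character sums}
An integer is \emph{$y$-smooth} if it has no prime factor larger than $y$. Let $\Psi(x,y)$ be the number of positive $y$-smooth integers up to $x$. Dickman's theorem \cite[Chapter III.5]{Ten} says that for fixed $u\geq1$ the ratio $\Psi(x,x^{1/u})/x$ has a positive limit as $x\to\infty$. Consequently there exists $c(u)>0$ such that
\begin{equation}\label{eq:smooth}
\Psi(x,y)\geq c(u)x\qquad(1\leq x\leq y^u).
\end{equation}
The next lemma is the argument used by Linnik \cite{Linnik} for the least non-residue.

\begin{lemma}\label{lem:linnik}
Suppose $N^2\leq y^u$. Then at most $2/c(u)$ primitive Dirichlet characters $\chi$ of conductor at most $N$ satisfy $\chi(k)=1$ for all primes $k\leq y$.
\end{lemma}

\begin{proof}
The large sieve \cite[Theorem 7.13]{IK} gives
\[
\sum_{\chi}\Big\lvert\sum_{n\leq N^2}b_n\chi(n)\Big\rvert^2\leq2N^2\sum_{n\leq N^2}\abs{b_n}^2,
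\]
where $\chi$ runs over the primitive characters of conductor at most $N$. Let $b$ be the indicator function of the $y$-smooth numbers. Each character in the statement contributes $\Psi(N^2,y)^2$ to the left-hand side. Their number is therefore at most $2N^2/\Psi(N^2,y)\leq2/c(u)$.
\end{proof}

We shall also use Weil's bound for incomplete sums.

\begin{lemma}[{see \cite{MS}}]\label{lem:weil}
Suppose $f\in\F_p[X]$ is not a constant multiple of a square. Then for $1\leq M\leq p$,
\[
\sum_{n\leq M}\left(\frac{f(n)}{p}\right)\ll(\deg f)\,p^{1/2}\log p.
\]
\end{lemma}

\section{Dilations of a short recurrence}\label{sec:dilation}
We begin with initial segments.

\begin{proposition}\label{prop:dilation}
Let $1\leq N<p$ and let $s$ be a binary sequence of linear complexity $L$ with $s_n=\ell_n$ for $1\leq n\leq N$. Put $K=\lfloor N/(2L+1)\rfloor$ and suppose $K\geq2$. Then
\begin{enumerate}
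\item $\ell_k=0$ and $s_{kn}=s_n$ for all $1\leq k\leq K$ and all $n\geq1$;
\item $s$ is periodic, and every prime factor of its least period exceeds $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k\leq K$. By Lemma \ref{lem:basic}, the sequence $n\mapsto s_{kn}+s_n+\ell_k$ has linear complexity at most $2L+1$. By \eqref{eq:mult} it vanishes for $n\leq N/k$, and $N/k\geq2L+1$. So it vanishes identically.

Now $s$ is eventually periodic; let $T$ be its least eventual period. If $n$ is a large multiple of $T$, then $s_{kn}=s_n$. Hence $\ell_k=0$, which proves (1).

For any $n\geq1$ and large $j$, part (1) with $k=2$ gives
\[
s_{n+T}=s_{2^j(n+T)}=s_{2^jn}=s_n.
\]
Thus $s$ is periodic with least period $T$. If a prime $k\leq K$ divided $T$, we would have $s_{n+T/k}=s_{kn+T}=s_{kn}=s_n$ for all $n$, contradicting the minimality of $T$.
\end{proof}

This already proves \eqref{eq:np}. Choose $s$ with $L=L_p(N)$. Then $K<n_p$, by part (1) if $K\geq2$ and trivially otherwise. Hence $N/(2L+1)<n_p$.

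A segment far from the origin need not meet its small dilates. We therefore use multipliers so large that the dilated segment wraps around $\Z/p\Z$ several times.

\begin{proposition}\label{prop:window}
Let $I$ be a set of $M\geq1$ consecutive integers, none divisible by $p$. Let $s$ be a periodic binary sequence that agrees with $\ell$ on $I$. Then
\[
2L(s)+1>\frac{M^2}{8p}.
\]
\end{proposition}

\begin{proof}
Write $L=L(s)$ and $I=(h,h+M]\cap\Z$, and let $T$ be the least period of $s$. Put $k=\lceil3p/M\rceil$. Since $M<p$, we have $k<4p/M$. So it is enough to derive a contradiction from the assumption
\begin{equation}\label{eq:assume}
2k(2L+1)\leq M.
\end{equation}
Note that this assumption gives $2k<p$.

We first show that $s$ has period $p$. Let $k\leq m\leq2k$, and let $j$ be the least integer with $h+jp\geq mh$. As $mM\geq3p$, the interval $(mh,mh+mM]$ contains both $I+jp$ and $I+(j+1)p$. Let $i\in\{j,j+1\}$. The integers $n$ with $mn-ip\in I$ are consecutive, they lie in $I$, and there are at least $\lfloor M/m\rfloor\geq2L+1$ of them. For these $n$, equation \eqref{eq:mult} gives
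\begin{equation}\label{eq:affine}
s_{mn-ip}=s_n+\ell_m.
\end{equation}
The difference of the two sides is periodic and has linear complexity at most $2L+1$. Therefore \eqref{eq:affine} holds for all $n\in\Z$.

The left-hand side of \eqref{eq:affine} has period $T/\gcd(m,T)$ in $n$, so $m$ is coprime to $T$. Comparing the two values of $i$, we get $s_x=s_{x-p}$ for all $x$ of the form $mn-jp$, and these $x$ cover every class modulo $T$. Thus $s$ has period $p$, and \eqref{eq:affine} becomes $s_{mn}=s_n+\ell_m$.

We next show that $s=\ell$ on $\F_p^\times$. The function $t=s+\ell$ on $\F_p^\times$ vanishes on $I$. By what we have just proved, it is invariant under the subgroup $H$ generated by the integers in $[k,2k]$. This subgroup contains $2=2k/k$. It then contains all of $1,\ldots,2k$, since each of these can be moved into $[k,2k]$ by a power of $2$.

Let $x\in\F_p^\times$. By Dirichlet's approximation theorem, the coset $xH$ contains an integer $b$ with $0<\abs{b}\leq p/(2k)\leq M$. After multiplying by a power of $2$ we may assume $M/2<\abs{b}\leq M$. The set $I+p\Z$ contains $M$ consecutive integers in each of $(0,p)$ and $(-p,0)$. So it contains $ub$ for some integer $u$ with $1\leq u<p/\abs{b}<k$. As $u\in H$, we conclude that $t(x)=t(ub)=0$.

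It follows that $s$ is not constant, and that $s_{vn}=s_n$ for every quadratic residue $v$ and every $n$. By Lemma \ref{lem:spectrum}, its spectrum contains an element $\theta$ of order $p$ together with all the powers $\theta^v$. Hence $2L+1\geq p$, which contradicts \eqref{eq:assume}.
\end{proof}

To deduce \eqref{eq:shift}, put $L=L_p(N;h)$. We may assume $N>100$ and $L<N/10$, since otherwise the bound is trivial. Extend the segment to an infinite sequence of linear complexity $L$ and delete its first $L$ terms. By Lemma \ref{lem:basic} we obtain a periodic sequence of linear complexity at most $L$ which agrees with $\ell$ at $N-L$ consecutive integers. At most one of these is a multiple of $p$. So Proposition \ref{prop:window} applies with some $M\geq(N-L-1)/2\geq0.44N$, and gives $2L+1>N^2/(50p)$. Theorem \ref{th:explicit} is proved.

\section{The period of a short recurrence}\label{sec:period}
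In this section and the next we fix $\epsilon\in(0,1)$. Implied constants may depend on $\epsilon$, and $p$ is large in terms of $\epsilon$. We assume that Theorem \ref{th:main} fails. So $p^{1/2}\log^2p\leq N<p$, and there is a binary sequence $s$ with
\begin{equation}\label{eq:contra}
s_n=\ell_n\quad(1\leq n\leq N),\qquad L:=L(s)<N^{1-\epsilon}.
\end{equation}
Put $y=N^{\epsilon/2}$, and let $c=c(4/\epsilon)$ be the constant in \eqref{eq:smooth}. Proposition \ref{prop:dilation} applies with $K\geq y$. Thus $s$ is periodic, its least period $T$ has no prime factor up to $y$, and $s_{kn}=s_n$ for all $k\leq y$. In particular $T$ is odd, and we may write $s$ in the form \eqref{eq:spectrum}.

\subsection{Decomposition of the spectrum}
Let $\calM$ be the set of orders of the elements of $\Theta$. For $m\in\calM$ put
\[
s^{(m)}_n=\sum_{\substack{\theta\in\Theta\\ \ord\theta=m}}c_\theta\theta^n,
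\]
so that $s=\sum_{m\in\calM}s^{(m)}$. Let $H_m$ be the subgroup of $(\Z/m\Z)^\times$ generated by the primes up to $y$. Let $\calX_m$ be the set of primitive Dirichlet characters that induce the characters of $(\Z/m\Z)^\times/H_m$, and let $\calX=\bigcup_{m\in\calM}\calX_m$. We call the vector $(\chi(n))_{\chi\in\calX}$ the \emph{type} of the integer $n$.

\begin{lemma}\label{lem:orders}
The following statements hold.
\begin{enumerate}
\item Every $m\in\calM$ satisfies $m\leq L/c$ and has fewer than $2/\epsilon$ prime factors.
\item We have $\abs{\calX}=O(1)$, and there are $O(1)$ types.
\item Let $m\in\calM$, and let $u,v$ be coprime to $m$ with $\chi(u)=\chi(v)$ for all $\chi\in\calX_m$. Then $s^{(m)}_{un}=s^{(m)}_{vn}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in\Theta$ have order $m$. By Lemma \ref{lem:spectrum}, $\Theta$ contains $\theta^h$ for every $h\in H_m$. The $y$-smooth numbers up to $m$ are distinct elements of $H_m$, so
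\[
L\geq\abs{H_m}\geq\Psi(\min(m,N),y)\geq c\min(m,N).
\]
Since $L<cN$, this forces $m\leq L/c<N$. All prime factors of $m$ exceed $N^{\epsilon/2}$, and (1) follows.

Every $\chi\in\calX$ has conductor at most $N$ and equals $1$ at the primes up to $y$. So $\abs{\calX}\leq2/c$ by Lemma \ref{lem:linnik}. A character in $\calX_m$ has order at most $\abs{\calX_m}\leq2/c$, so it takes $O(1)$ values. This proves (2).

In (3), the hypothesis means that $u\in vH_m$. By Lemma \ref{lem:spectrum}, we have $s^{(m)}_{hn}=s^{(m)}_n$ for all $h\in H_m$, and the claim follows.
\end{proof}

\subsection{Prime divisors of the period}
Lemma \ref{lem:orders} describes $s_n$ well when $n$ is coprime to $T$. However, $T$ may be exponentially large, and the lemma does not exclude that it is divisible by every prime between $y$ and a large power of $y$. We rule this out by using \eqref{eq:mult} at the prime divisors of $T$ themselves.

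\begin{proposition}\label{prop:primes}
We have
\[
\sum_{\substack{r\mid T\\ r\text{ prime}}}\frac1r\ll\frac1y.
\]
\end{proposition}

\begin{proof}
For a prime $r\mid T$, let $\Theta_r$ be the set of $\theta\in\Theta$ whose order is divisible by $r$, and let $L_r=\abs{\Theta_r}$. Then $L_r\geq1$. We call $r$ \emph{heavy} if $L_r\geq N/(10r)$, and \emph{light} otherwise. By Lemma \ref{lem:orders}(1), each $\theta$ lies in fewer than $2/\epsilon$ of the sets $\Theta_r$. Hence
\[
\sum_{r\text{ heavy}}\frac1r\leq\frac{10}{N}\sum_rL_r\leq\frac{20L}{\epsilon N}\ll\frac1y.
\]

Now let $R\geq y$, and let $\calQ$ be the set of light primes in $(R,2R]$ of a given type. We will show that $\abs{\calQ}<2/\epsilon$. Summing over the $O(1)$ types and over $R=y,2y,4y,\ldots$ then gives the proposition. So suppose that $\abs{\calQ}\geq2/\epsilon$.

We first construct an integer $g$ that is coprime to $T$ and has the same type as the primes in $\calQ$. The conductor of any $\chi\in\calX$ divides an element of $\calM$, so it is not divisible by all the primes in $\calQ$. As $\chi$ is constant on $\calQ$, its conductor is divisible by none of them. Pick $r_0\in\calQ$ and write $T=r_0^jT'$ with $r_0\nmid T'$. All the conductors divide $T'$. So any $g\geq1$ with $g\equiv r_0\pmod{T'}$ and $g\equiv1\pmod{r_0}$ will do.

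For $r\in\calQ$ define the periodic sequence
\[
v^{(r)}_n=s_{rn}+s_{gn}.
\]
By Lemma \ref{lem:orders}(3), the components $s^{(m)}$ with $r\nmid m$ cancel. Therefore
\begin{equation}\label{eq:v}
v^{(r)}_n=\sum_{\theta\in\Theta_r}c_\theta\big((\theta^r)^n+(\theta^g)^n\big),
\end{equation}
and $L(v^{(r)})\leq2L_r$. In this sum, $\theta^g$ has the same order as $\theta$, while $\theta^r$ has order $(\ord\theta)/r$.

For $r,r'\in\calQ$, consider the sequence
\[
v^{(r)}_n+v^{(r')}_n+\ell_r+\ell_{r'}=s_{rn}+s_{r'n}+\ell_r+\ell_{r'}.
\]
By \eqref{eq:mult} and \eqref{eq:contra}, it vanishes for $1\leq n\leq N/(2R)$. Since $r$ and $r'$ are light, its linear complexity is at most
\[
2L_r+2L_{r'}+1\leq5\max(L_r,L_{r'})<\frac{N}{2R}.
\]
So it vanishes identically, and the sequences $v^{(r)}$ with $r\in\calQ$ differ from each other by constants. Let $\Sigma$ be the spectrum of $v^{(r)}$ with the element $1$ removed. This set does not depend on $r\in\calQ$.

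We claim that $\Sigma$ has the following property.
\begin{itemize}
\item[$(*)$] Let $r\in\calQ$ and $r\nmid e$. If $\Theta$ has an element of order $r^ie$ for some $i\geq1$, then $\Sigma$ has an element of order at least $re$.
\end{itemize}
Indeed, choose $\theta\in\Theta$ of order $r^ie$ with $i$ maximal. No $\theta'\in\Theta_r$ satisfies $(\theta')^r=\theta^g$, because it would have order $r^{i+1}e$. The map $\theta'\mapsto(\theta')^g$ is injective on $\Theta$. So $\theta^g$ occurs exactly once in \eqref{eq:v}, and hence belongs to $\Sigma$.

Since the sets $\Theta_r$ are nonempty, $(*)$ shows that $\Sigma$ is nonempty. Let $\eta\in\Sigma$ have maximal order, say $e$. By \eqref{eq:v}, $e$ divides an element of $\calM$, so some $r\in\calQ$ does not divide $e$. Consider \eqref{eq:v} for this $r$. The element $\eta$ cannot be of the form $\theta^g$ with $\theta\in\Theta_r$, because these have order divisible by $r$. Hence $\eta=\theta^r$ for some $\theta\in\Theta$ of order $re$. Now $(*)$ gives an element of $\Sigma$ of order larger than $e$, a contradiction.
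\end{proof}

\section{Using the Weil bound}\label{sec:weil}
We keep the assumption \eqref{eq:contra}. We will construct a linear relation with a bounded number of terms which $\ell$ satisfies at almost every $n\leq N/2$.

Partition $\calM$ into classes $\calM_1,\ldots,\calM_J$, placing $m$ and $m'$ in the same class when $\calX_m=\calX_{m'}$. Then $J\leq2^{\abs{\calX}}=O(1)$. (If $s=0$ then $J=0$, and the argument below still applies.) Choose $m_j\in\calM_j$ for each $j$.

Suppose that $n$ and $n'$ are coprime to $T$ and congruent modulo $m_j$. Then $\chi(n)=\chi(n')$ for all $\chi\in\calX_{m_j}$. By Lemma \ref{lem:orders}(3), we have $s^{(m)}_n=s^{(m)}_{n'}$ for every $m\in\calM_j$. Consequently there are functions $F_j:\Z\to\overline{\F}_2$ of period $m_j$ such that
\begin{equation}\label{eq:fewperiods}
s_n=F_1(n)+\cdots+F_J(n)\qquad\text{whenever }\gcd(n,T)=1.
\end{equation}

For $\omega\in\{0,1\}^J$ put $b_\omega=\omega_1m_1+\cdots+\omega_Jm_J$. By Lemma \ref{lem:orders}(1), we have $0\leq b_\omega\leq JL/c\leq N/2$. Pairing the vectors $\omega$ that differ only in the $j$th coordinate, we see that
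\[
\sum_{\omega\in\{0,1\}^J}F_j(n+b_\omega)=0
\]
for all $n$ and $j$. Together with \eqref{eq:contra} and \eqref{eq:fewperiods}, this gives
\begin{equation}\label{eq:sparse}
\sum_{\omega\in\{0,1\}^J}\ell_{n+b_\omega}=0
\end{equation}
for every $1\leq n\leq N/2$ such that all the $n+b_\omega$ are coprime to $T$. These integers lie in $[1,N]$. So by Proposition \ref{prop:primes}, the number of $n\leq N/2$ for which the coprimality condition fails is at most
\[
2^J\sum_{\substack{r\mid T\\ r\text{ prime}}}\frac Nr\ll\frac Ny.
\]
In terms of the polynomial $f(X)=\prod_\omega(X+b_\omega)$, equation \eqref{eq:sparse} therefore implies
\[
\sum_{n\leq N/2}\left(\frac{f(n)}{p}\right)=\frac N2+O\Big(\frac Ny\Big).
\]

On the other hand, $0<b_\omega<p$ for $\omega\neq0$, so $0$ is a simple root of $f$ in $\F_p$. As $\deg f=2^J=O(1)$, Lemma \ref{lem:weil} shows that the same sum is $O(p^{1/2}\log p)$. For large $p$ this is incompatible with $N\geq p^{1/2}\log^2p$. Hence \eqref{eq:contra} is impossible, and Theorem \ref{th:main} is proved.

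\section{The Sidelnikov case}\label{sec:sid}
We turn to Theorem \ref{th:sid}, and write $L=L(\sigma)$. This is the rank of the circulant matrix formed by the cyclic shifts of one period of $\sigma$. After relabelling the rows and columns, $L$ is the rank over $\F_d$ of
\[
M=\big(a(1-y/x)\big)_{x,y\in\F_q^\times}.
\]
We compare $M$ with the matrix
\[
A=\big(a(x-y)\big)_{x,y\in\F_q},
\]
which commutes with translations of $\F_q$. For $x\neq0$ we have $a(1-y/x)=a(x-y)-a(x)$, except when $y=x$. So, up to a bounded rank, $M$ and $A$ differ by a diagonal matrix. Both bounds come from the fact that this diagonal matrix is far from translation invariant.

\subsection{Averaging over translations}
Let $V$ be the space of functions $w:\F_q\to\F_d$ with $\sum_yw(y)=0$. Restriction to $\F_q^\times$ identifies $V$ with the domain of $M$. Let $w\in V$ and $x\neq0$. Since $a(1)=a(0)=0$, we have
\[
\sum_{y\neq0}a(1-y/x)w(y)=\sum_{y\neq x}\big(a(x-y)-a(x)\big)w(y)=(Aw)(x)+a(x)w(x).
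\]
For $\alpha\in\F_q$ put
\[
K_\alpha=\{w\in V\mid(Aw)(x)+a(x-\alpha)w(x)=0\text{ for all }x\neq\alpha\}.
\]
We have just seen that $K_0\cong\ker M$. Translation by $\alpha$ maps $K_0$ onto $K_\alpha$. So all these spaces have dimension $\kappa=q-1-L$.

We bound $\kappa$ by exposing the coordinates one at a time and averaging over $\alpha$. This is in the spirit of the standard proof that puncturing a transitive code does not lower its rate. Enumerate $\F_q$ as $x_1,\ldots,x_q$, and define
\[
\pi_i:V\to\F_d^2,\qquad\pi_i(w)=\big(w(x_i),(Aw)(x_i)\big).
\]
Let $V_0=V$ and $V_i=V_{i-1}\cap\ker\pi_i$, so that $V_q=0$. Put
\[
G_i=\pi_i(V_{i-1}),\qquad G_{i,\alpha}=\pi_i(K_\alpha\cap V_{i-1})\subseteq G_i.
\]
The rank--nullity theorem gives
\begin{equation}\label{eq:graded}
\sum_{i=1}^q\dim G_i=q-1,\qquad\sum_{i=1}^q\dim G_{i,\alpha}=\kappa\quad\text{for each }\alpha.
\end{equation}

\begin{lemma}\label{lem:lines}
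For each $i$ we have
\[
\sum_{\alpha\in\F_q}\dim G_{i,\alpha}\leq\frac{q+1}{2}\dim G_i.
\]
\end{lemma}

\begin{proof}
If $\alpha\neq x_i$, then $G_{i,\alpha}$ is contained in the line
\[
\Lambda_\alpha=\{(u,v)\in\F_d^2\mid v=-a(x_i-\alpha)u\}.
\]
The case $G_i=0$ is trivial. If $\dim G_i=2$, then $\alpha=x_i$ contributes at most $2$ and every other $\alpha$ at most $1$, for a total of at most $q+1$. If $\dim G_i=1$, then an element $\alpha\neq x_i$ contributes only when $\Lambda_\alpha=G_i$. This condition fixes the value of $a(x_i-\alpha)$, so it holds for at most $(q-1)/d$ elements $\alpha$. The total is then at most $1+(q-1)/d\leq(q+1)/2$.
\end{proof}

Summing Lemma \ref{lem:lines} over $i$ and using \eqref{eq:graded}, we obtain $q\kappa\leq(q^2-1)/2$. Hence $2\kappa<q$, that is, $2\kappa\leq q-1$. This proves \eqref{eq:half}.

\subsection{The case where $2$ is not a square}
Now let $d=2$ and $q\equiv\pm3\pmod8$. Let $I$ and $E$ be the identity matrix and the all-ones matrix of size $q$. The matrix $A$ is the sum of the translations by the non-squares of $\F_q$. We are in characteristic $2$, so $A^2$ is the sum of the translations by twice the non-squares. Since $2$ is not a square in $\F_q$, these are the nonzero squares. Thus
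\begin{equation}\label{eq:quadratic}
A^2+A=I+E,
\end{equation}
and in particular $A^2+A$ is the identity on $V$.

Put $e=a(-1)$. Let $D_1$ and $D_2$ be the diagonal matrices with entries $a(x)$ and $a(x-1)$, and let $D_3=D_1+D_2+eI$. Write $X_i=A+D_i$ and $\rho_i=\rk X_i$.

\begin{lemma}\label{lem:three}
We have $\rho_1+\rho_2+\rho_3\leq3L+10$, and $\rk X_i^2\leq2\rho_i-q+1$ for each $i$.
\end{lemma}

\begin{proof}
An element of $K_0$ lies in $\ker X_1$ as soon as it satisfies one more linear equation, namely the one at $x=0$. So $\rho_1\leq q-(\kappa-1)=L+2$. Using $K_1$ in the same way, we get $\rho_2\leq L+2$.

For $X_3$ we use the permutation $\phi(x)=x/(x-1)$ of $\F_q\setminus\{0,1\}$. It satisfies
\[
1-\frac{\phi(y)}{\phi(x)}=\frac{y-x}{x(y-1)}.
\]
Therefore, for distinct $x,y\notin\{0,1\}$,
\[
M(\phi(x),\phi(y))=X_3(x,y)+a(x)+a(y-1)+e.
\]
This also holds for $x=y$, as both sides then vanish. So after deleting two rows and two columns, $X_3$ has rank at most $L+2$. Hence $\rho_3\leq L+6$.

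For the second claim, let $w\in V\cap\ker X_i$, so that $D_iw=Aw$. Since $D_i^2=D_i$, equation \eqref{eq:quadratic} gives
\[
X_i(D_iw)=AD_iw+D_iw=A^2w+Aw=w.
\]
Thus $\ker X_i\cap\im X_i$ contains $V\cap\ker X_i$, which has dimension at least $q-\rho_i-1$. Finally, $\rk X_i^2=\rho_i-\dim(\ker X_i\cap\im X_i)$.
\end{proof}

We have $X_i^2=A^2+AD_i+D_iA+D_i$ and $D_1+D_2+D_3=eI$. Hence
\[
X_1^2+X_2^2+X_3^2=A^2+eI.
\]
The matrix on the right has rank at least $q-1$, because its product with $A^2+(e+1)I$ is $(A^2+A)^2$, which is the identity on $V$. By Lemma \ref{lem:three},
\[
q-1\leq2(3L+10)-3q+3.
\]
This rearranges to \eqref{eq:twothirds} and completes the proof of Theorem \ref{th:sid}.

\end{document}
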